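\documentclass[12pt,a4paper]{article}
\usepackage{theorem}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
{\theorembodyfont{\upshape}\newtheorem{example}[lemma]{Example}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\R}{{\bf R}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cJ}{{\cal J}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cL}{{\cal L}}
\newcommand{\sig}{\sigma}
\newcommand{\lam}{\lambda}
\newcommand{\sigess}{\sigma_{\rm ess}}
\newcommand{\sub}{\subseteq}
\newcommand{\ca}{$C^\ast$-algebra}
\newenvironment{proof}{\textit{Proof.}}{\hspace*{\fill}$\Box$\medskip}
\newcommand{\Note}{\textit{Note.}\hspace{0.5em}}

\title{An Elementary Decomposition\\ of the Essential Spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Davies' theorem on the essential spectrum of a
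non-self-adjoint discrete Schr\"odinger operator with two crossing
dislocations, and of its counterpart for metric measure spaces. One
algebraic identity and one geometric series take the place of \ca\ theory.

MSC-class: 47A10, 47A53, 47B39, 35P05.

keywords: essential spectrum, ideal, dislocation, parametrix
\end{abstract}

\section{Introduction}

Suppose that a periodic Schr\"odinger operator on $\Z^2$, not necessarily
self-adjoint, is altered near both coordinate axes. Far from the origin at
most one of the two dislocations is visible, so each should make its own
contribution to the essential spectrum. Davies \cite[Theorem~11]{D} proved
this, defining the contributions as spectra modulo two ideals in an algebra
of operators. When the dislocations are periodic, the contributions are the
ordinary spectra of the two operators with one dislocation. He also proved a
general form of the decomposition, in which the axes are replaced by open
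subsets of a metric measure space \cite[Theorem~19]{D}.

In this paper we prove both theorems in full, from the definitions. The
original proof of the first draws on eight earlier results of \cite{D}. It
determines the intersection of the two ideals and then embeds one quotient
algebra in the direct sum of two others. This requires one to know that
quotients and homomorphic images of \ca s are \ca s, and that spectra are
unchanged on passing to $C^\ast$-subalgebras. Our observation is that one
should use the \emph{product} of the ideals. Two approximate inverses can be
combined so that their errors multiply, and the product of the errors is
compact because two perpendicular strips meet in a finite set. No norm on a
quotient algebra is needed, nor is any sequence of approximate eigenvectors.

There are other routes to the periodic case. It may be deduced from the
Fredholm criterion in terms of limit operators; see \cite{RR}. Kutsenko
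\cite{K} treats perpendicular defects by factorizing the Floquet transform
of the operator, and he too uses the compactness of a product of two defect
terms. His argument is the closest to ours, but it depends on periodicity.
General formulae for the essential spectra of self-adjoint or normal
operators are proved in \cite{LS} by partitions of unity, and in \cite{G} by
an analysis of ideals.

The individual devices that we use are old. Identity (\ref{circle}) is the
circle operation of ring theory \cite{J}, and the construction of a
parametrix from two half-plane inverses is known for quarter-plane Toeplitz
operators \cite{S}. Lemma~\ref{series} adapts the textbook proof that a \ca\
of operators contains the inverses of its invertible elements.
Lemma~\ref{shift} is the easy half of the limit operator method.

Section~\ref{abs} contains the three lemmas that we need, and
Section~\ref{lattice} completes the proof for $\Z^2$. The remaining sections
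are independent of each other. In Section~\ref{rot} we show that a reader
who only wants the periodic case can do without the two ideals altogether,
because a rotation pulls the dislocations apart. Section~\ref{metric} deals
with metric measure spaces.

\section{Inverses modulo an ideal\label{abs}}

Let $\cH$ be a non-zero Hilbert space and let $\cK$ be the set of compact
operators on it. In this section $\cA$ is a norm closed $^\ast$-subalgebra
of $\cL(\cH)$ containing $I$. Ideals are two-sided and closed under adjoints;
in our applications the latter property is obvious from the definitions.

We call $B$ a left inverse of $L$ modulo the ideal $\cJ$ if $B\in\cA$ and
$I-BL\in\cJ$. Given $H\in\cA$, we write $\sig_\cJ(H)$ for the spectrum of
its image in $\cA/\cJ$. Thus $\lam\notin\sig_\cJ(H)$ exactly when $H-\lam I$
and its adjoint both have left inverses modulo $\cJ$, so we need only discuss
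left inverses. The set $\sig_\cJ(H)$ decreases as $\cJ$ increases, and is
not affected by adding an element of $\cJ$ to $H$. The choice
$\cA=\cL(\cH)$, $\cJ=\cK$ defines $\sigess(H)$.

\begin{lemma}\label{product}
If three ideals satisfy $\cJ_1\cJ_2\sub\cJ\sub\cJ_1\cap\cJ_2$ then
\[
\sig_\cJ(H)=\sig_{\cJ_1}(H)\cup\sig_{\cJ_2}(H)
\]
for every $H\in\cA$.
\end{lemma}

\begin{proof}
A left inverse of $L$ modulo $\cJ$ is also one modulo $\cJ_1$ and modulo
$\cJ_2$. Conversely, if $B_i$ is a left inverse of $L$ modulo $\cJ_i$ for
$i=1,2$ then
\begin{equation}
I-(B_1+B_2-B_1LB_2)L=(I-B_1L)(I-B_2L),\label{circle}
\end{equation}
and the right hand side lies in $\cJ$.
\end{proof}

\begin{lemma}\label{series}
If $\cK\sub\cA$ then $\sig_\cK(H)=\sigess(H)$ for every $H\in\cA$.
\end{lemma}

\begin{proof}
Let $L\in\cA$ and $BL+K=I$, where $B$ is bounded and $K$ is compact. We have
to show that $B$ can be replaced by an element of $\cA$. Put
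$M=L^\ast L+K^\ast K\in\cA$. For every $\phi\in\cH$ we have
\[
\|\phi\|^2\leq(\|B\|\,\|L\phi\|+\|K\phi\|)^2
\leq(\|B\|^2+1)\langle M\phi,\phi\rangle .
\]
Therefore $\|I-tM\|<1$ for $t=\|M\|^{-1}$, and
$M^{-1}=t\sum_{n\geq0}(I-tM)^n$ lies in $\cA$. The required element is
$M^{-1}L^\ast$, because $I-M^{-1}L^\ast L=M^{-1}K^\ast K$ is compact.
\end{proof}

Periodicity enters only through the next lemma, which we mostly use with
$H_0=H$.

\begin{lemma}\label{shift}
Let $H,H_0\in\cA$ and let $U$ be a unitary operator commuting with $H_0$.
Suppose that $JU^n\to0$ strongly as $n\to\infty$ for every $J\in\cJ$, and
also for $J=H-H_0$ and $J=(H-H_0)^\ast$. Then $\sig(H_0)\sub\sig_\cJ(H)$.
\end{lemma}

\begin{proof}
If $\lam\notin\sig_\cJ(H)$ then $I=B(H-\lam I)+J$ for some $B\in\cA$ and
$J\in\cJ$. Applying this to $U^n\phi$, taking norms and letting $n\to\infty$
gives
\[
\|\phi\|\leq\|B\|\,\|(H_0-\lam I)\phi\| .
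\]
Since $U$ is unitary it commutes with $H_0^\ast$, and we obtain a similar
bound for the adjoint. Hence $H_0-\lam I$ is one-one with closed, dense
range.
\end{proof}

\section{Two dislocations in the lattice\label{lattice}}

The setting is that of \cite[Theorem~11]{D}. Let $\cH=l^2(\Z^2)$ and
\begin{equation}
(A\phi)(x)=\sum_{r=1}^m a_r(x)\phi(x+b_r),\label{diff}
\end{equation}
with bounded, complex-valued $a_r$ and with $b_r\in\Z^2$. An operator is
periodic in the $x_i$ direction if it commutes with some non-zero
translation in that direction, and we suppose that $A$ has this property for
$i=1,2$. Let $V_1$ and $V_2$ be bounded, complex-valued potentials such
that, for some $w$, $V_1(x)=0$ when $|x_2|>w$ and $V_2(x)=0$ when $|x_1|>w$.
We put
\[
H_1=A+V_1,\qquad H_2=A+V_2,\qquad H=A+V_1+V_2.
\]

Let $p_n$ and $q_n$ denote multiplication by the characteristic functions of
the strips $|x_1|\leq n$ and $|x_2|\leq n$ respectively. The norm closures
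\[
\cJ_1=\overline{{\textstyle\bigcup_n}\,p_n\cL(\cH)p_n},\qquad
\cJ_2=\overline{{\textstyle\bigcup_n}\,q_n\cL(\cH)q_n}
\]
are $^\ast$-algebras. We take $\cA$ to be the closed $^\ast$-algebra of all
bounded $C$ such that $C\cJ_i\sub\cJ_i$ and $\cJ_iC\sub\cJ_i$ for $i=1,2$.
Each $p_mq_n=q_np_m$ has finite rank, and both $\cJ_i$ contain all matrices
with finitely many non-zero entries. Taking norm limits yields
\begin{equation}
\cJ_1\cJ_2\cup\cJ_2\cJ_1\sub\cK\sub\cJ_1\cap\cJ_2.\label{strips}
\end{equation}
In particular $\cJ_1$ and $\cJ_2$ are contained in $\cA$, and are therefore
ideals in it. We abbreviate $\sig_{\cJ_i}$ to $\sig_i$.

\begin{theorem}\label{cross}
The operators $H$, $H_1$ and $H_2$ lie in $\cA$, and
\begin{equation}
\sigess(H)=\sig_1(H_1)\cup\sig_2(H_2).\label{first}
\end{equation}
If each $V_i$ is periodic in the $x_i$ direction then
\begin{equation}
\sigess(H)=\sig(H_1)\cup\sig(H_2).\label{second}
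\end{equation}
\end{theorem}

\begin{proof}
An operator $C$ of the form (\ref{diff}) satisfies $Cp_n=p_{n+k}Cp_n$ and
$p_nC=p_nCp_{n+k}$ when $k\geq\max|b_r|$, and likewise for $q_n$. It
therefore lies in $\cA$. This applies to $H$, $H_1$ and $H_2$.

By (\ref{strips}) and Lemmas~\ref{product} and \ref{series},
\[
\sigess(H)=\sig_\cK(H)=\sig_1(H)\cup\sig_2(H).
\]
This is (\ref{first}), because $H-H_1=V_2\in\cJ_1$ and $H-H_2=V_1\in\cJ_2$.

In the periodic case let $U$ be the translation in the $x_1$ direction by a
common period of $A$ and $V_1$. Then $p_mU^n\to0$ strongly as $n\to\infty$
for each $m$, so $JU^n\to0$ strongly for every $J\in\cJ_1$.
Lemmas~\ref{shift} and \ref{series} give
\begin{equation}
\sig(H_1)\sub\sig_1(H_1)\sub\sig_\cK(H_1)=\sigess(H_1)\sub\sig(H_1).
\label{chain}
\end{equation}
Hence $\sig_1(H_1)=\sig(H_1)$, and by symmetry $\sig_2(H_2)=\sig(H_2)$.
\end{proof}

\Note The chain (\ref{chain}) also settles the case of one dislocation in
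$\Z^d$, treated in \cite[Theorems~9 and 10]{D}. Form a single ideal $\cJ$ and
its algebra $\cA$ as above, from the slabs $|x_1|\leq n$ or from the
half-spaces $x_1\geq-n$. If $A$ is periodic in the $x_1$ direction, choose
$U$ to move supports towards $x_1=-\infty$. For every $J\in\cJ$ one obtains
\[
\sig(A)=\sigess(A)=\sig_\cJ(A+J)\sub\sigess(A+J).
\]

\section{Separating the dislocations\label{rot}}

Formula (\ref{second}) does not mention $\cA$, $\cJ_1$ or $\cJ_2$, and we
now give a proof that does not use them. We add a second copy of the lattice
and transfer one dislocation to it, by rotating the two copies at each point
$x$ through the polar angle of $x$. Matrices of cut-off functions are used in
a similar way in relative index theory \cite{B}, and cut-offs that are
homogeneous of degree zero are familiar from multi-body theory
\cite[Chapter~3]{CFKS}.

Put $(c(x),s(x))=x/|x|$ for $x\neq0$ and $(c(0),s(0))=(1,0)$, so that
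\[
G=\begin{pmatrix}c&s\\-s&c\end{pmatrix}
\]
is a unitary operator on $\cH\oplus\cH$.

\begin{theorem}\label{uncross}
The operator $G(H\oplus A)G^\ast-(H_1\oplus H_2)$ is compact, and
\begin{equation}
\sigess(H)=\sigess(H_1)\cup\sigess(H_2),\label{third}
\end{equation}
whether or not the potentials $V_i$ are periodic.
\end{theorem}

\begin{proof}
Multiplying out gives
\[
G(H\oplus A)-(H_1\oplus H_2)G=
\begin{pmatrix}
[c,A]+cV_2&[s,A]-sV_1\\
-[s,A]-sV_1&[c,A]-cV_2
\end{pmatrix}.
\]
The functions $cV_2$, $sV_1$, $c(x)-c(x+b_r)$ and $s(x)-s(x+b_r)$ are all
$O(|x|^{-1})$ as $|x|\to\infty$. Each entry is therefore of the form
(\ref{diff}) with coefficients vanishing at infinity, and so is compact.
Hence
\[
\sigess(H)\cup\sigess(A)=\sigess(H_1)\cup\sigess(H_2).
\]
Let $U$ be the translation by a period $(k_1,k_2)$ of $A$ with
$k_1k_2\neq0$. Then $U^n\to0$ weakly, while $V_iU^n$ and $V_i^\ast U^n$
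converge strongly to $0$. Lemma~\ref{shift}, applied to the ideal $\cK$ of
$\cL(\cH)$, shows that $\sig(A)\sub\sigess(H)$, and (\ref{third}) follows.
\end{proof}

If $V_i$ is periodic in the $x_i$ direction, the same case of
Lemma~\ref{shift} gives $\sigess(H_i)=\sig(H_i)$, so (\ref{third}) becomes
(\ref{second}).

\section{Metric measure spaces\label{metric}}

Let $(X,d)$ be a separable metric space with a Borel measure $\mu$, and let
$\cH=L^2(X,\mu)$ be non-zero. The further conditions imposed in \cite{D} will
not be needed. For a Borel set $E$ we write $P_E$ for multiplication by its
characteristic function, and put $E(r)=\{x:d(x,E)<r\}$. Let $\cA_m$ be the
space of bounded operators $C$ such that
\[
P_{B(a,r)}CP_{B(b,s)}=0\quad\mbox{whenever}\quad d(a,b)>r+s+m,
\]
where $B(a,r)$ is the open ball with centre $a$ and radius $r$. The standard
algebra of \cite{D} and the ideal attached to a non-empty open set $S$ are
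the norm closures
\[
\cA=\overline{{\textstyle\bigcup_m}\,\cA_m},\qquad
\cJ_S=\overline{{\textstyle\bigcup_n}\,P_{S(n)}\cA P_{S(n)}}.
\]
We write $\sig_S$ for $\sig_{\cJ_S}$.

For completeness we check that these are indeed an algebra and an ideal. Both
are linear spaces closed under adjoints, and every $P_E$ lies in $\cA_0$. If
$C\in\cA_m$ then
\begin{equation}
CP_E=P_{E(m+1)}CP_E.\label{range}
\end{equation}
To see this, partition each of $E$ and $F=X\backslash E(m+1)$ into countably
many Borel pieces, every piece lying in a ball of radius $1/3$ centred in
the set being partitioned. Any pieces $E_i$ and $F_j$ satisfy
$P_{F_j}CP_{E_i}=0$, and summing strongly over $i$ and then $j$ gives
$P_FCP_E=0$. Two applications of (\ref{range}), starting with a ball, show
that $\cA_m\cA_n\sub\cA_{m+n+2}$. Putting $E=S(n)$ in (\ref{range}) and
taking limits shows that $\cA\cJ_S\sub\cJ_S$, and $\cJ_S\cA\sub\cJ_S$ follows
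by taking adjoints.

The hypothesis (\ref{indep}) below is called asymptotic independence in
\cite{D}; a condition of the same form occurs in coarse geometry \cite{HRY}.
It forces $S\cap T$ to be non-empty.

\begin{theorem}\label{general}
Let $S$ and $T$ be non-empty open sets and let $H\in\cA$. The inclusion
$S\sub T$ implies $\cJ_S\sub\cJ_T$ and $\sig_T(H)\sub\sig_S(H)$. If instead
for every $n$ there exists $m$ such that
\begin{equation}
S(n)\cap T(n)\sub(S\cap T)(m),\label{indep}
\end{equation}
then
\[
\cJ_{S\cap T}=\cJ_S\cap\cJ_T,\qquad
\sig_{S\cap T}(H)=\sig_S(H)\cup\sig_T(H).
\]
\end{theorem}

\begin{proof}
The first assertion holds because $S\sub T$ implies $S(n)\sub T(n)$. It
shows that $\cJ=\cJ_{S\cap T}$ is contained in $\cJ_S\cap\cJ_T$.

For the converse we cut $X$ halfway between the two sets. Put
$E=\{x:d(x,T)\leq d(x,S)\}$ and $F=X\backslash E$. Both $E\cap S(n)$ and
$F\cap T(n)$ are subsets of $S(n)\cap T(n)$, so $P_EP_{S(n)}$ and
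$P_FP_{T(n)}$ lie in $\cJ$ by (\ref{indep}). Since $\cJ$ is a closed ideal,
it contains $P_E\cJ_S$ and $P_F\cJ_T$. It therefore contains $J=P_EJ+P_FJ$
for every $J\in\cJ_S\cap\cJ_T$. The spectral identity now follows from
Lemma~\ref{product}, because $\cJ_S\cJ_T\sub\cJ_S\cap\cJ_T=\cJ$.
\end{proof}

\begin{example}
We finish by recovering the result on differential operators in
\cite[Theorem~41]{D}, where the spectra are defined by way of resolvents. Let
$X=\R^d$ and $S=\{x:|x_1|<1\}$. Then $\cK\sub\cJ_S$, because a compact
operator $K$ is the norm limit of $P_{B(0,n)}KP_{B(0,n)}$. For $a>0$ the
operator $R_0=(aI-\Delta)^{-1}$ is convolution with an $L^1$ function, and by
truncating that function one sees that $R_0\in\cA$.

Let $V$ and $W$ be potentials such that $VR_0$ and $WR_0$ have norm less than
$1$ and are norm limits of operators $fR_0$ with $f\in L^\infty\sub\cA_0$.
The resolvents $R_V=R_0(I+VR_0)^{-1}$ and $R_W=R_0(I+WR_0)^{-1}$ then lie in
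$\cA$. If $V-W$ vanishes outside $S(n)$ for some $n$ then
\[
R_W-R_V=R_VP_{S(n)}(VR_0-WR_0)(I+WR_0)^{-1}\in\cJ_S.
\]
If also $W$ is periodic in the $x_1$ direction then so is $R_W$, and the
argument for (\ref{chain}) yields
\[
\sig(R_W)=\sigess(R_W)=\sig_S(R_W)=\sig_S(R_V)\sub\sigess(R_V)\sub\sig(R_V).
\]
\end{example}

\begin{thebibliography}{99}

\bibitem{B} Bunke U: A $K$-theoretic relative index theorem and Callias-type
Dirac operators. Math. Ann. 303 (1995) 241-279.

\bibitem{CFKS} Cycon H L, Froese R G, Kirsch W, Simon B: Schr\"odinger
Operators. Springer-Verlag, Berlin, 1987.

\bibitem{D} Davies E B: Decomposing the essential spectrum. arXiv:0809.5130.
Theorem numbers refer to the version dated 18 September 2008.

\bibitem{G} Georgescu V: On the structure of the essential spectrum of
elliptic operators on metric spaces. arXiv:1003.3454, 2010.

\bibitem{HRY} Higson N, Roe J, Yu G: A coarse Mayer-Vietoris principle.
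Math. Proc. Camb. Phil. Soc. 114 (1993) 85-97.

\bibitem{J} Jacobson N: The radical and semi-simplicity for arbitrary rings.
Amer. J. Math. 67 (1945) 300-320.

\bibitem{K} Kutsenko A A: Algebra of 2D periodic operators with local and
perpendicular defects. arXiv:1602.00830, 2016.

\bibitem{LS} Last Y, Simon B: The essential spectrum of Schr\"odinger,
Jacobi, and CMV operators. J. Anal. Math. 98 (2006) 183-220.

\bibitem{RR} Rabinovich V S, Roch S: The essential spectrum of Schr\"odinger
operators on lattices. arXiv:math-ph/0602061, 2006.

\bibitem{S} Strang G: Toeplitz operators in a quarter-plane. Bull. Amer.
Math. Soc. 76 (1970) 1303-1307.

\end{thebibliography}
\end{document}
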